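\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\Hd}{\mathbb{H}_0(\Div=0)}
\newcommand{\Pz}{\mathbf{P}_0}
\newcommand{\bU}{\boldsymbol{\Upsilon}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}

\title[Point interactions for dielectric nanoparticles]{A Short Proof of the Point-Interaction Approximation for Dielectric Nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

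\begin{document}

\begin{abstract}
Cao, Ghandriche and Sini showed that a cluster of resonating dielectric nanoparticles of size $a$ scatters light like a system of interacting magnetic dipoles. We give a short proof of this approximation. We multiply the resonant, the non-resonant divergence-free and the gradient parts of the field by three different powers of $a$. The Lippmann--Schwinger operator of the whole cluster then differs, in operator norm, by $\OO(a^{h/3})$ from an operator that is inverted by solving the dipole system. Here $a^h$ is the distance to the resonance. The proof covers the same shapes and densities, gives the same error, and enlarges the range $9/11<h<1$ to $0<h\le1$. We also correct the normalization of the original statement and supply an explicit constant that is missing from its invertibility condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
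A particle of size $a\ll1$ with permittivity of order $a^{-2}$ resonates at frequencies of order one. Near suitable resonances it radiates like a magnetic dipole, although its material is non-magnetic. Ammari, Li and Zou \cite{ALZ} analysed this effect for a scatterer obtained by shrinking a fixed shape. Cao, Ghandriche and Sini \cite{CGS} treated clusters in which the number of particles grows as $a\to0$, up to the density at which multiple scattering enters the leading order. Their point-interaction, or Foldy--Lax, approximation is the starting point of the effective medium theory in \cite{CGS2}. It has been extended to dielectric--plasmonic dimers in \cite{CGS3}.

The proof in \cite{CGS} first bounds the Helmholtz components of the field in each particle, by eigenfunction expansions and a coupled system of inequalities. It then estimates the solutions of auxiliary adjoint problems. Finally it derives two algebraic systems, one for the magnetic and one for the electric moments.

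Our proof needs none of these steps. After a diagonal change of unknown, the Lippmann--Schwinger operator is a small perturbation of an explicit operator, and one Neumann series finishes the argument. A single first-order Taylor formula, Lemma \ref{lem:taylor}, handles the incident wave, the interactions and the far field.

The use of the Helmholtz decomposition to write the equation in block form is taken from \cite{ALZ,CGS}. The averaging over disjoint balls in Section \ref{sec:inv} is taken from \cite[Section 6.1]{CGS}, and is a form of Onsager's device of smearing point sources \cite{Ons}. The ingredient added here is the weight \eqref{W}, which allows the whole cluster to be estimated at once in operator norm.

\subsection{Main results}
Let $D\subset\R^3$ be the union of the particles, and let $\epsilon_r=1+\eta\chi_D$ and $\mu_r=1$. The total field solves
\begin{equation}\label{maxwell}
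\Curl E^T-ikH^T=0,\qquad \Curl H^T+ik\epsilon_rE^T=0\qquad\text{in }\R^3 .
\end{equation}
It is the sum of a field $(E^s,H^s)$ satisfying the Silver--M\"uller condition and the plane wave
\[
E^{Inc}(x)=\theta^\perp e^{ik\theta\cdot x},\qquad
H^{Inc}(x)=\frac1{ik}\Curl E^{Inc}(x)=(\theta\times\theta^\perp)\,e^{ik\theta\cdot x},
\]
where $\theta,\theta^\perp$ are orthogonal unit vectors. The far field is defined by
$E^s(x)=|x|^{-1}e^{ik|x|}\big(E^\infty(\hat x)+\OO(|x|^{-1})\big)$, with $\hat x=x/|x|$. We write
\[
\Phi_k(x,y)=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad
\Upsilon_k(x,y)=\nabla_x^2\Phi_k(x,y)+k^2\Phi_k(x,y)I .
\]
The setting is that of \cite{CGS}.

\medskip
I. \emph{The cluster.} $D$ is the union of the sets $D_m=z_m+aB$, $1\le m\le\aleph$, where $B$ is a Lipschitz domain of diameter $1$ containing the origin. The distance $d=\min_{m\ne j}\operatorname{dist}(D_m,D_j)$ and the number $\aleph$ satisfy
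\[
d\sim a^t\quad(t\ge0),\qquad \aleph=\OO(d^{-3}).
\]
If $\aleph=1$, we put $d=1$.

\medskip
II. \emph{The shape.} Let $\Hd$ be the space of divergence-free fields in $L^2(B;\C^3)$ with zero normal trace. Fix an eigenvalue $\lambda>0$ of the Newtonian operator $v\mapsto\int_B\Phi_0(\cdot,y)v(y)\,dy$ projected on this space, and a real orthonormal basis $(e_\ell)$ of its eigenspace. Write $e_\ell=\Curl\phi_\ell$, with $\Div\phi_\ell=0$ in $B$ and $\nu\times\phi_\ell=0$ on $\partial B$, and put
\[
\Pz=\sum_\ell\int_B\phi_\ell\,dy\otimes\int_B\phi_\ell\,dy .
\]
The case of interest is $\Pz\ne0$.

\medskip
III. \emph{The contrast.} $\eta=\varsigma a^{-2}$.

\medskip
IV. \emph{The frequency.} $k$ stays in a compact subset of $(0,\infty)$, and
\begin{equation}\label{detune}
1-k^2\eta a^2\lambda=c\,a^h
\end{equation}
for a constant $c\ne0$. This is the constant $\pm c_0$ of \cite{CGS}, and it may be complex. Either of $k$ and $\varsigma$ may vary with $a$. For $h>0$, \eqref{detune} gives $k^2\varsigma\to1/\lambda$, so $|\varsigma|\sim1$.

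\medskip
The dipole system is
\begin{equation}\label{FL}
Q_m-\frac{\eta k^2a^{5-h}}{c}\sum_{j\ne m}\Pz\Upsilon_k(z_m,z_j)Q_j
=\frac{ik\,a^{5-h}}{c}\,\Pz H^{Inc}(z_m),\qquad 1\le m\le\aleph .
\end{equation}
Let $\bU$ be the matrix with blocks $\Upsilon_k(z_m,z_j)$ for $m\ne j$ and zero diagonal blocks. An operator attached to one particle, such as $\Pz$, acts on $\aleph$-tuples componentwise. The matrix of \eqref{FL} is then
\[
\bA=I-\alpha\Pz\bU,\qquad \alpha=\frac{\eta k^2a^{5-h}}{c}=\frac{\varsigma k^2a^{3-h}}{c}.
\]
Matrix norms are Euclidean operator norms. We set
\[
\tau=\frac{|\alpha|\,\|\Pz\|}{d^3}=\frac{k^2|\eta|a^5\,\|\Pz\|}{d^3\,|1-k^2\eta a^2\lambda|},
\qquad C_*=\frac4\pi+(kd)^2\aleph^{2/3}.
\]
By the assumptions, $C_*=\OO(1)$ and $\tau=\OO(a^{3-3t-h})$.

\begin{theorem}\label{main}
Assume I--IV, with $0<h\le1$ and $3-3t-h\ge0$.
\begin{enumerate}[\rm(a)]
\item If $C_*\tau<1$, then \eqref{FL} is invertible and $\|\bA^{-1}\|\le(1-C_*\tau)^{-1}$. In particular, $\|\bA^{-1}\|=\OO(1)$ as $a\to0$ whenever $3-3t-h>0$.
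\item In the critical case $3-3t-h=0$, suppose that $\|\bA^{-1}\|=\OO(1)$; by {\rm(a)}, this holds if $\limsup C_*\tau<1$. Then, in both cases and for small $a$, the scattering problem has a unique solution, and
\begin{equation}\label{expansion}
E^\infty(\hat x)=\frac{ik^3\eta}{4\pi}\sum_{m=1}^\aleph e^{-ik\hat x\cdot z_m}\,\hat x\times Q_m+\OO\big(a^{h/3}\big)
\end{equation}
uniformly in $\hat x$, $\theta$ and $\theta^\perp$. More precisely, the remainder is $\OO(\aleph a^{3-h}a^{h/3})$, and $\aleph a^{3-h}=\OO(1)$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is \cite[Theorem 1.3]{CGS}, without the restrictions $9/11<h<1$ and $\varsigma<1$, and with the corrections described in the next two remarks. We refer throughout to the arXiv version of September 2022.

\begin{remark}[Normalization]
The formulas printed in \cite{CGS} omit the factor $k^2/4\pi$ in the far field and the factor $1/c$ in the system, and they have the phase $e^{+ik\hat x\cdot z_m}$. They also use $\theta^\perp\times\theta$ in $H^{Inc}$, which reverses the sign of $Q_m$. These changes cannot be absorbed in the remainder, since the leading term is in general of order one when $\aleph\sim a^{h-3}$. The later paper \cite{CGS3} has the factor $1/c$, the phase and the incident field as above.
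\end{remark}

\begin{remark}[The critical case]\label{rem:critical}
The expansion is stated in \cite{CGS} without a hypothesis on $\bA^{-1}$, but its proof uses a uniform bound for this inverse \cite[Section 4]{CGS}. Example \ref{ex:stab} shows that the expansion is false without such a hypothesis.

The invertibility condition is printed in \cite{CGS} as $\tau<1$. It is deduced from an algebraic criterion, \cite[Proposition 3.1]{CGS}, whose proof controls the relevant terms only up to unspecified constants. Example \ref{ex:threshold} shows that this criterion is false with the threshold $1$, and with any other absolute threshold. This is why $C_*$ appears in (a). We do not decide whether $\tau<1$ is sufficient in general in the critical case when $k$ and $c$ are fixed and $a\to0$. Remark \ref{rem:more} gives two situations in which it is sufficient, and part (b) applies whenever the inverse is bounded, for whatever reason.
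\end{remark}

Section \ref{sec:pre} introduces the weighted equation and states three estimates for it. Section \ref{sec:alg} states the bound for $\bU$. The theorem is deduced in Section \ref{sec:main}. The estimates are proved in Section \ref{sec:est} and the bound for $\bU$ in Section \ref{sec:inv}, which ends with the two examples.

The constants in $\lesssim$ and $\OO(\cdot)$ depend only on $B$, $\lambda$, $c$, $h$, the constants in I and IV, and the bound for $\bA^{-1}$. We always take $a$ small. The hypotheses on $t$ and $h$ are used only through
\begin{equation}\label{scales}
a^{3-h}d^{-3}\lesssim1,\qquad a/d\lesssim a^{h/3},\qquad a\le\delta^2,\qquad\text{where }\ \delta:=a^{h/2}.
\end{equation}

\section{Preliminaries and a-priori estimates}\label{sec:pre}

\subsection{Decomposition of $\LL$}
Let $\LL=L^2(B;\C^3)$. The space $\Hd$ is the orthogonal complement of the closed subspace $\nabla H^1(B)$. Hence $\LL=X_0\oplus X_1\oplus X_2$ orthogonally, where
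\[
X_0=\operatorname{span}(e_\ell),\qquad X_1=\Hd\ominus X_0,\qquad X_2=\nabla H^1(B).
\]
Let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projections, and put $\Pi=\Pi_0+\Pi_1$. They commute with complex conjugation, so they are symmetric for the bilinear pairing $(u,v)=\int_Bu\cdot v\,dy$. Our weight is the invertible symmetric operator
\begin{equation}\label{W}
W=\frac1a\,\Pi_0+\frac\delta a\,\Pi_1+\delta\,\Pi_2 .
\end{equation}
The magnetic moment $J:\LL\to\C^3$ of the resonant part, and its transpose, are
\[
Jv=\frac12\int_By\times\Pi_0v(y)\,dy,\qquad J^Tb=\frac12\,\Pi_0(b\times y).
\]
Since $\Curl(b\times y)=2b$ and $\nu\times\phi_\ell=0$, an integration by parts gives $b\cdot Je_\ell=\frac12(b\times y,\Curl\phi_\ell)=b\cdot\int_B\phi_\ell\,dy$. Therefore
\begin{equation}\label{JJ}
JJ^T=\Pz .
\end{equation}

\subsection{The weighted Lippmann--Schwinger equation}
We use the standard volume formulation; see \cite{KL}. Restriction to $D$ is a bijection from the $H_{loc}(\Curl)$ solutions of the scattering problem \eqref{maxwell} to the solutions in $L^2(D;\C^3)$ of
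\begin{equation}\label{LS}
E^T-\eta\,(k^2+\nabla\Div)\int_D\Phi_k(\cdot,y)E^T(y)\,dy=E^{Inc}.
\end{equation}
The same formula gives $E^T$ outside $D$. Thus $E^\infty(\hat x)$ is orthogonal to $\hat x$, and
\begin{equation}\label{far}
q\cdot E^\infty(\hat x)=\frac{k^2}{4\pi}\int_De^{-ik\hat x\cdot y}\,q\cdot\eta E^T(y)\,dy\qquad\text{for }q\perp\hat x .
\end{equation}

On $\LL$ we define, for $\kappa\ge0$ and $m\ne j$,
\[
N^\kappa v=\int_B\Phi_\kappa(\cdot,y)v(y)\,dy,\qquad \nabla M^\kappa v=-\nabla\Div N^\kappa v,
\]
\[
G_{mj}v(x)=\int_B\Upsilon_k(z_m+ax,z_j+ay)v(y)\,dy .
\]
Introduce new unknowns $v_m\in\LL$ by
\begin{equation}\label{unknown}
\eta E^T(z_m+a\,\cdot)=a^{-h}Wv_m .
\end{equation}
Rescale \eqref{LS} from $D_m$ to $B$ and apply $W$. We obtain the equivalent system
\begin{equation}\label{WLS}
Lv_m-a^{3-h}\sum_{j\ne m}WG_{mj}Wv_j=W\big[E^{Inc}(z_m+a\,\cdot)\big],\qquad1\le m\le\aleph,
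\end{equation}
where
\[
L=\delta^{-2}\,W\big(\eta^{-1}-k^2a^2N^{ka}+\nabla M^{ka}\big)W .
\]

\subsection{A-priori estimates}
The three ingredients of \eqref{WLS} are estimated as follows.

\begin{lemma}[Smooth fields]\label{lem:taylor}
Let $\mu\ge1$, and let $g$ be a $C^2$ vector field on the ball $|x-z|\le a$ with $|\nabla^ng|\le\Lambda\mu^n$ for $n=0,1,2$. Then
\[
\big\|W[g(z+a\,\cdot)]-J^T\Curl g(z)\big\|\lesssim(\delta+a\mu)\,\mu\Lambda .
\]
\end{lemma}

\begin{proposition}[One particle]\label{prop:one}
We have $\|L-L_0\|\lesssim\delta$, where
\[
L_0=\frac c\varsigma\,\Pi_0+\Pi_1(\varsigma^{-1}-k^2N^0)\Pi_1+\Pi_2\,\nabla M^0\,\Pi_2 .
\]
The operator $L_0$ is invertible and $\|L_0^{-1}\|\lesssim1$.
\end{proposition}

\begin{proposition}[Two particles]\label{prop:two}
For $m\ne j$ and $r=|z_m-z_j|$,
\[
\big\|WG_{mj}W-k^2J^T\Upsilon_k(z_m,z_j)J\big\|\lesssim\delta\,(r^{-1}+r^{-3})+a\,r^{-4}.
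\]
\end{proposition}

\section{The linear algebraic system and its invertibility}\label{sec:alg}

Since $z_m\in D_m$, the open balls of radius $d/2$ about the centres are disjoint. Fix $m$, and let $r_1\le r_2\le\cdots$ be the distances from $z_m$ to the other centres. The first $n$ of the corresponding balls lie within distance $r_n+d/2\le3r_n/2$ of $z_m$. Comparing volumes gives $r_n\ge n^{1/3}d/3$, and so
\begin{equation}\label{sums}
\sum_nr_n^{-1}\le\frac{9\,\aleph^{2/3}}{2d},\qquad
\sum_nr_n^{-3}\lesssim\frac{\log(2\aleph)}{d^3},\qquad
\sum_nr_n^{-4}\lesssim\frac1{d^4}.
\end{equation}
We use these sums with Schur's test: a block matrix whose blocks satisfy $\|R_{mj}\|\le\rho_{mj}=\rho_{jm}$ has norm at most $\max_m\sum_j\rho_{mj}$.

\begin{proposition}\label{prop:matrix}
Let $\bU_0$ be the real symmetric matrix obtained by putting $k=0$ in $\bU$. Then
\[
-\frac4{\pi d^3}\,I\le\bU_0\le\frac2{\pi d^3}\,I,\qquad\|\bU-\bU_0\|\le\frac{k^2\aleph^{2/3}}{d}.
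\]
In particular, $\|\bU\|\le C_*d^{-3}$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Proposition \ref{prop:matrix} gives $\|\alpha\Pz\bU\|\le C_*\tau$. Part (a) follows by a Neumann series. For part (b) we work in $(\LL)^\aleph$, with norm $\|v\|^2=\sum_m\|v_m\|^2$, and write \eqref{WLS} as $\mathcal Av=f$.

\medskip
\emph{Step 1. The model equation.} Put
\[
\mathcal A_0=L_0-k^2a^{3-h}J^T\bU J,\qquad f^0_m=ik\,J^TH^{Inc}(z_m).
\]
Propositions \ref{prop:one} and \ref{prop:two}, Schur's test, \eqref{sums} and \eqref{scales} give
\begin{equation}\label{pert}
\|\mathcal A-\mathcal A_0\|\lesssim\delta+\frac{a^{3-h}}{d^3}\Big(\delta\,|\log a|+\frac ad\Big)\lesssim a^{h/3}.
\end{equation}
Lemma \ref{lem:taylor} with $\mu=1$ gives $\|f-f^0\|\lesssim\delta\sqrt\aleph$. Also $\|f^0\|\lesssim\sqrt\aleph$.

\medskip
\emph{Step 2. Inversion.} We have $JL_0=(c/\varsigma)J$, $L_0J^T=(c/\varsigma)J^T$ and $k^2a^{3-h}=c\alpha/\varsigma$. Suppose that $\mathcal A_0v=F$. Applying first $J$, with \eqref{JJ}, and then $L_0^{-1}$, we find
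\begin{equation}\label{solve}
Jv=\frac\varsigma c\,\bA^{-1}JF,\qquad v=L_0^{-1}F+\frac{\varsigma\alpha}c\,J^T\bU\bA^{-1}JF .
\end{equation}
Conversely, substitution shows that the second formula defines a solution for every $F$. Since $|\alpha|\,\|\bU\|\lesssim a^{3-h}d^{-3}\lesssim1$, we conclude that $\|\mathcal A_0^{-1}\|\lesssim1$.

By \eqref{pert}, $\mathcal A$ is invertible for small $a$, and $\|\mathcal A^{-1}-\mathcal A_0^{-1}\|\lesssim a^{h/3}$. So the scattering problem has a unique solution. With $v=\mathcal A^{-1}f$ and $v^0=\mathcal A_0^{-1}f^0$, we have
\begin{equation}\label{close}
\|v\|\lesssim\sqrt\aleph,\qquad\|v-v^0\|\lesssim a^{h/3}\sqrt\aleph .
\end{equation}
Take $F=f^0$ in the first formula of \eqref{solve}, and compare with \eqref{FL}. This gives
\begin{equation}\label{moment}
a^{3-h}Jv^0_m=\eta\,Q_m .
\end{equation}

\medskip
\emph{Step 3. The far field.} Let $q\perp\hat x$ be a unit vector, and put $g(y)=qe^{-ik\hat x\cdot y}$. By \eqref{far}, \eqref{unknown} and the symmetry of $W$,
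\[
q\cdot E^\infty(\hat x)=\frac{k^2a^{3-h}}{4\pi}\sum_m\big(W[g(z_m+a\,\cdot)],\,v_m\big).
\]
By Lemma \ref{lem:taylor}, \eqref{close} and the Cauchy--Schwarz inequality, the sum equals
\[
\sum_m\Curl g(z_m)\cdot Jv^0_m+\OO(\aleph a^{h/3})
=ik\sum_me^{-ik\hat x\cdot z_m}\,q\cdot(\hat x\times Jv_m^0)+\OO(\aleph a^{h/3}).
\]
Now insert \eqref{moment}. Both $E^\infty(\hat x)$ and $\hat x\times Q_m$ are orthogonal to $\hat x$, so we obtain \eqref{expansion} with remainder $\OO(\aleph a^{3-h}a^{h/3})$. Finally, $\aleph a^{3-h}\lesssim a^{3-h}d^{-3}\lesssim1$. \qed

\section{Proofs of the estimates of Section \ref{sec:pre}}\label{sec:est}

\subsection{Proof of Lemma \ref{lem:taylor}}
Let $S$ be the symmetric part of the Jacobian matrix of $g$ at $z$. For $y\in B$,
\[
g(z+ay)=g(z)+aSy+\frac a2\,\Curl g(z)\times y+\OO(a^2\mu^2\Lambda).
\]
The first two terms are gradients, so $\Pi_0$ annihilates them. Hence
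\[
a^{-1}\Pi_0[g(z+a\,\cdot)]=J^T\Curl g(z)+\OO(a\mu^2\Lambda).
\]
Since $\Pi_1$ annihilates constants, $\delta a^{-1}\Pi_1[g(z+a\,\cdot)]=\OO(\delta\mu\Lambda)$. Lastly, $\delta\,\Pi_2[g(z+a\,\cdot)]=\OO(\delta\Lambda)$. Add the three terms. \qed

\subsection{Proof of Proposition \ref{prop:one}}
The range of $\nabla M^\kappa$ consists of gradients. This operator also vanishes on $\Hd$, because the extension by zero of such a field is divergence-free in $\R^3$. Thus $\nabla M^\kappa=\Pi_2\nabla M^\kappa\Pi_2$.

For $\kappa=ka$, the exponential series gives
\[
\Phi_\kappa(x,y)=\Phi_0(x,y)+\frac{i\kappa}{4\pi}+\psi(x-y),
\]
where $\psi\in W^{2,1}_{loc}$ satisfies $|\psi(x)|\lesssim a^2$ and $|\nabla^2\psi(x)|\lesssim a^2/|x|$ for $|x|\le1$. Since $\Pi$ annihilates constants, it follows that
\[
\|\Pi(N^{ka}-N^0)\Pi\|\lesssim a^2,\qquad\|\nabla M^{ka}-\nabla M^0\|\lesssim a^2 .
\]
Consequently
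\[
\eta^{-1}-k^2a^2N^{ka}+\nabla M^{ka}=a^2\,\Pi(\varsigma^{-1}-k^2N^0)\Pi+\nabla M^0+R,
\]
with $\|R\|\lesssim a^2$ and $\|\Pi R\Pi\|\lesssim a^4$.

Multiply this identity on both sides by $\delta^{-1}W=(a\delta)^{-1}\Pi_0+a^{-1}\Pi_1+\Pi_2$. The operator $\Pi N^0\Pi$ preserves $X_0$ and $X_1$. On $X_0$, by \eqref{detune}, we have $\Pi(\varsigma^{-1}-k^2N^0)\Pi=c\delta^2/\varsigma$. So the first two terms give exactly $L_0$. By \eqref{scales}, the contribution of $R$ has norm
\[
\lesssim\frac{a^4}{(a\delta)^2}+\frac{a^2}{a\delta}+a^2\lesssim\frac a\delta\le\delta .
\]

It remains to invert the three blocks of $L_0$. The first is the scalar $c/\varsigma$. The second is $k^2\big((k^2\varsigma)^{-1}-\Pi_1N^0\Pi_1\big)$. Here $(k^2\varsigma)^{-1}\to\lambda$, and $\lambda>0$ lies outside the spectrum of the compact self-adjoint operator $\Pi_1N^0\Pi_1$ on $X_1$. So this block has a uniformly bounded inverse.

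For the third block, let $\mathcal P=-\nabla\Div(-\Delta)^{-1}$. This is the orthogonal projection of $L^2(\R^3;\C^3)$ onto the closure of the gradients. Let $u=\nabla p\in X_2$, where $p$ has mean zero, and extend $u$ by zero. Since $B$ is Lipschitz, Poincar\'e's inequality and the extension theorem give an extension $\tilde p\in H^1(\R^3)$ of $p$ with $\|\nabla\tilde p\|\lesssim\|u\|$. With Hermitian products in $L^2(\R^3;\C^3)$,
\[
\|u\|^2=\langle u,\nabla\tilde p\rangle=\langle\mathcal Pu,\nabla\tilde p\rangle\lesssim\|\mathcal Pu\|\,\|u\| .
\]
Hence $\langle\nabla M^0u,u\rangle=\|\mathcal Pu\|^2\gtrsim\|u\|^2$. The third block is therefore coercive, and it does not depend on $a$. \qed

\subsection{Proof of Proposition \ref{prop:two}}
Put $\mu=1+r^{-1}$ and $\sigma=\delta+a\mu$. By \eqref{scales}, we have $r\ge d\ge4a$ and $\sigma\lesssim1$. For $|x-z_m|\le a$ and $|y-z_j|\le a$, the derivatives of $\Phi_k(x,y)$ of order $n\le4$ are $\OO(\mu^n/r)$. We treat the two parts of $\Upsilon_k=\nabla^2_x\Phi_k+k^2\Phi_kI$ separately.

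The columns of $\nabla_x^2\Phi_k=-\nabla_x\nabla_y\Phi_k$ are gradients in $x$, and its rows are gradients in $y$. So this part of $G_{mj}$ is unchanged when multiplied by $\Pi_2$ on either side. It contributes $\OO(\delta^2\mu^2/r)$ to $WG_{mj}W$.

For the other part, let $\|v\|=1$ and put
\[
u(x)=\int_B\Phi_k(x,z_j+ay)\,Wv(y)\,dy,\qquad|x-z_m|\le a .
\]
The contribution to $WG_{mj}Wv$ is $k^2W[u(z_m+a\,\cdot)]$. Apply Lemma \ref{lem:taylor} to the field $y\mapsto\partial_x^\beta\Phi_k(x,y)\,b$, where $|b|=1$ and $|\beta|=n\le2$, and pair the result with $v$. Since $\Curl_y(\Phi_kb)\cdot Jv=b\cdot\Curl_x(\Phi_kJv)$, we get
\[
u=\Curl\big(\Phi_k(\cdot,z_j)Jv\big)+\rho,\qquad|\nabla^n\rho|\lesssim\sigma\mu^{n+1}/r\quad(n=0,1,2).
\]
In particular $|\nabla^nu|\lesssim\mu^{n+1}/r$ for $n\le2$. Now apply Lemma \ref{lem:taylor} to $u$. Away from $z_j$ we have $\Curl\Curl(\Phi_kb)=\Upsilon_kb$, so
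\[
W[u(z_m+a\,\cdot)]=J^T\Curl u(z_m)+\OO(\sigma\mu^2/r)=J^T\Upsilon_k(z_m,z_j)Jv+\OO(\sigma\mu^2/r).
\]
The total error is $\OO(\sigma\mu^2/r)$. As $a\le\delta$, this is $\lesssim\delta(r^{-1}+r^{-3})+ar^{-4}$. \qed

\section{Proof of the invertibility condition of Section \ref{sec:alg}}\label{sec:inv}

\subsection{Proof of Proposition \ref{prop:matrix}}
Let $\mathbf B_m$ be the ball of radius $d/2$ about $z_m$, and let $V=\pi d^3/6$ be its volume. The Newtonian potential of $\chi_{\mathbf B_j}$ equals $\mathrm{const}-|x-z_j|^2/6$ inside $\mathbf B_j$ and $V\Phi_0(x,z_j)$ outside. So, for $b\in\C^3$, the field $\mathcal P(b\chi_{\mathbf B_j})$ equals $b/3$ inside $\mathbf B_j$ and $-V\Upsilon_0(\cdot,z_j)b$ outside.

Given $q=(q_m)\in\C^{3\aleph}$, put $U=\sum_mq_m\chi_{\mathbf B_m}$. The mean value property of harmonic functions gives
\[
\langle\mathcal PU,U\rangle=\tfrac13V|q|^2-V^2\langle\bU_0q,q\rangle .
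\]
Since $\mathcal P$ is an orthogonal projection, the left side lies between $0$ and $\|U\|^2=V|q|^2$. Hence $-\frac23I\le V\bU_0\le\frac13I$, which is the first assertion.

For the second, write $x-y=r\omega$ with $|\omega|=1$, and put $s=kr$ and $w(s)=(1-is)e^{is}$. Differentiation gives
\begin{equation}\label{explicit}
4\pi r^3\,\Upsilon_k(x,y)=2w(s)\,\omega\otimes\omega+\big(s^2e^{is}-w(s)\big)(I-\omega\otimes\omega).
\end{equation}
Since $w'(s)=se^{is}$, we have $|w(s)-1|\le s^2/2$. Therefore $\|\Upsilon_k(x,y)-\Upsilon_0(x,y)\|\le3k^2/(8\pi r)$. Schur's test and \eqref{sums} now give
\[
\|\bU-\bU_0\|\le\frac{27}{16\pi}\,\frac{k^2\aleph^{2/3}}d\le\frac{k^2\aleph^{2/3}}d . \qquad\qed
\]

The proof of Theorem \ref{main} is now complete. The rest of the paper only supports Remark \ref{rem:critical}.

\subsection{On the hypothesis in the critical case}

\begin{remark}\label{rem:more}
Put $T=\Pz^{1/2}$ and $\bA'=I-\alpha T\bU T$. If $\bA'$ is invertible, then $\bA^{-1}=I+\alpha T(\bA')^{-1}T\bU$. So a bound for $(\bA')^{-1}$ gives one for $\bA^{-1}$.

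(i) Let $c>0$, so that $\alpha>0$. Proposition \ref{prop:matrix} gives
\[
\re\langle\bA'q,q\rangle\ge\Big(1-\tau\big(2/\pi+(kd)^2\aleph^{2/3}\big)\Big)|q|^2 .
\]
Thus the threshold $\tau<1$ is valid when $(kd)^2\aleph^{2/3}\le1-2/\pi$.

(ii) Let $\im c<0$, which means that the particles are absorbing. Then $\im\alpha^{-1}\lesssim-a^{h-3}$. The identity
\[
\im\Upsilon_k(x,y)=\frac{k^3}{16\pi^2}\int_{|\omega|=1}(I-\omega\otimes\omega)e^{ik\omega\cdot(x-y)}\,d\omega
\]
shows that $\im\bU\ge-(k^3/6\pi)I$. Hence $|\im\langle\alpha^{-1}\bA'q,q\rangle|\gtrsim|\alpha|^{-1}|q|^2$ for small $a$. In this case $\|\bA^{-1}\|=\OO(1)$ with no condition on $\tau$.
\end{remark}

In both examples $B$ is a ball centred at the origin, and $\lambda$ is chosen with $\Pz\ne0$. Rotation invariance gives $\Pz=pI$ with $p>0$. There are two particles, at $\pm\frac r2\mathbf i_3$, where $(\mathbf i_1,\mathbf i_2,\mathbf i_3)$ is the standard basis.

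\begin{example}[The expansion needs a stability hypothesis]\label{ex:stab}
Fix $\varsigma\in(0,1)$ and $c>0$, and take $\theta=\mathbf i_1$, $\theta^\perp=\mathbf i_2$. Put $\gamma=w(kr)/(2\pi r^3)$, and choose $r\sim a^{1-h/3}$ so that $\alpha p\re\gamma=1$. Then I--IV hold with $3-3t-h=0$, and $\im\gamma=k^3/6\pi+o(1)$.

By \eqref{explicit}, the system \eqref{FL} is invertible for small $a$, and its solution is $\eta Q_1=\eta Q_2=-\mathbf i_3/(k\im\gamma)$. If \eqref{expansion} held, we would have
\[
E^\infty(\hat x)=-\frac{3i}k\,\hat x\times\mathbf i_3+o(1).
\]
Since $\eta$ is real, the optical theorem \cite[Section 3.4]{BH} states that
\[
\int_{|\hat x|=1}|E^\infty|^2\,d\hat x=\frac{4\pi}k\im\big(\theta^\perp\cdot E^\infty(\theta)\big).
\]
This would read $24\pi/k^2=12\pi/k^2+o(1)$, a contradiction.
\end{example}

\begin{example}[The algebraic criterion has no absolute threshold]\label{ex:threshold}
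By \eqref{explicit}, $\bU$ has the eigenvalue
\[
\gamma'=\frac{(s^2+is-1)e^{is}}{4\pi r^3},\qquad s=kr .
\]
There are arbitrarily large $s$ for which $\gamma'>0$. For such an $s$, the value $\alpha=1/(p\gamma')>0$ makes $\bA$ singular. On the other hand,
\[
\tau=\frac{4\pi(r/d)^3}{|s^2+is-1|}
\]
is as small as we please when $s$ is large and $a\le r/2$. Since $\alpha=(1-ca^h)a^{3-h}/(\lambda c)$, this value of $\alpha$ is attained for every small $a$ by some $c>0$. That $c$ depends on $a$, so the example concerns the algebraic criterion and not the limit $a\to0$ with $c$ fixed.
\end{example}

\end{document}
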